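# Finite-time cascade in the forward helical sub-models of three dimensional turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The helical decomposition splits the Euler nonlinearity into four classes of triads. Shell-model truncations suggest that classes 1 and 3 carry energy to small scales. We prove a finite-time form of this statement for the untruncated equations on the three dimensional torus. Keep class 1, class 3 or both, and let the generalized helicity exponent α be any positive number. Then every helical wave has arbitrarily small smooth perturbations that become singular in finite time, without forcing. The velocity remains continuous, but every Sobolev and Hölder norm of positive order diverges. This is optimal, since energy is conserved, and it is impossible for class 4. The same result holds for the Euler equations with only the strongly nonlocal triads of classes 2 and 4 removed.

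## 1. Introduction.

Which interactions in a three dimensional flow send energy to small scales? Waleffe [1] expanded the velocity in helical waves and found four inequivalent classes of triads. In classes 1 and 3 the unstable member of an isolated triad is its smallest wave number. His *instability assumption* extends this fact to flows with many triads, and predicts a forward cascade for these two classes.

Benzi, Biferale and Trovatore [2] built one shell model from each class, conserving energy and a generalized helicity $H_\alpha$. Model 1 consists of two copies of the GOY model. For model 3 their simulations showed a forward cascade that is insensitive to α. They ended by asking how the four classes behave in the full three dimensional equations, when each is kept separately.

For class 4 much is known. Simulations show an inverse cascade [3], and the viscous equation is globally regular because helicity becomes coercive [4]. The other classes have been studied numerically, see for example [5,6]. To our knowledge no theorem on small-scale formation is available for class 1 or class 3.

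There are rigorous singularities in several neighbouring problems.

- Kim [7] proved blow-up for the inviscid GOY and Sabra models at the standard parameters, with computer assistance.
- Palasek [8] proved blow-up just above the energy level for an Obukhov shell model with super-exponentially spaced shells, and discussed the problem of embedding it in the fluid equations.
- Tao [9] obtained blow-up for a specially designed averaged nonlinearity, and Miller [10] for the Euler equations projected on a lacunary set of modes.
- Blow-up from smooth data is now known for the unforced Euler equations themselves [11,12,13].

The Euler results concern the sum of all four classes. They do not apply to a single class, whose equation has no particle transport.

Here we treat classes 1 and 3 with all Fourier modes present and with the true triad coefficients. The proof is analytic and covers all α at once.

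We add waves of increasing frequency, each amplified by its predecessor. This strategy is due to Córdoba and Martínez-Zoroa [14] and underlies [11,12,13]. The amplitudes follow the pattern of [8]. We also use the short-wave method [15], the comparison of linear and quadratic growth familiar from nonlinear instability [16], and time-dependent analytic weights [17].

Two properties of the forward classes make the construction work. Their coefficients are bounded by the *width* of the triad, so a nearly plane wave barely interacts with itself. Their short-wave limit is a *symmetric traceless* matrix, so it has an expanding direction wherever it is nonzero.

In section 2 we define the sub-models and state the result. Section 3 studies one triad, and section 4 carries out one step of the cascade. In section 5 we pass to the limit. Section 6 contains the conclusions.

## 2. The helical sub-models.

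We consider real, divergence-free, mean-zero fields $u=\sum_k u_ke^{ik\cdot x}$ on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. For $s=\pm1$, let $h_s(k)$ be a unit vector with $ik\times h_s=s|k|h_s$. Let $P_s(k)$ be the orthogonal projection on it, and put $u^s_k=P_s(k)u_k$. Then $\overline{P_s(k)}=P_s(-k)=P_{-s}(k)$. The dot product is bilinear, and $\hat k=k/|k|$.

List the helicity signs of a triad from its shortest leg to its longest. Up to a global change of sign, the classes of [2] are
$$1:(+,-,+),\qquad 2:(+,-,-),\qquad 3:(+,+,-),\qquad 4:(+,+,+).$$
Write $\ell$ and $L$ for the smallest and largest lengths in the triad. We study
$$\partial_tu=B(u,u),\qquad B(u,v)_k=\sum_{p+q=k}B_{p,q}(u_p,v_q),\tag{1}$$
where
$$B_{p,q}(y,f)=\frac12\sum_{s_k,s_p,s_q}W\,\frac{s_q|q|^\alpha-s_p|p|^\alpha}{L^{\alpha-1}}\,P_{s_k}(k)\big(P_{s_p}(p)y\times P_{s_q}(q)f\big).\tag{2}$$
We set $B_{p,q}=0$ if a leg vanishes. The weight $W\in[-1,1]$ is a symmetric function of $s_k|k|,\ s_p|p|,\ s_q|q|$.

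For $\alpha=1$ and $W\equiv1$, equation (1) is the Euler equation. The form $B$ is symmetric. A cyclic sum over each triad shows that smooth solutions conserve
$$\sum|u_k|^2\qquad\text{and}\qquad H_\alpha=\sum|k|^\alpha\big(|u_k^+|^2-|u_k^-|^2\big).$$

Our hypothesis concerns only nonlocal triads.

**(F)** *There are $\rho\ge2$ and $(W_1,W_3)\neq(0,0)$ such that the following holds when $L>\rho\ell$. If the two long legs have the same sign, then $W=0$. If they have opposite signs and different lengths, then $W=W_1$ on class 1 and $W=W_3$ on class 3.*

Class 1 alone, class 3 alone and their union satisfy (F), however isosceles triads are shared between adjacent classes. So does the Euler equation after deleting the triads of classes 2 and 4 with $L>\rho\ell$, for any $\rho\ge 2$.

**Theorem.** *Let $\alpha>0$ and assume (F). Let $U=\mathrm{Re}\,(h_\sigma(K)e^{iK\cdot x})$ be any helical wave, and let $r_0,\varepsilon>0$. There are $T<\infty$ and a solution $u$ of (1), smooth on $[0,T)\times\mathbb T^3$ and continuous on $[0,T]\times\mathbb T^3$, such that $\|u(0)-U\|_{H^{r_0}}<\varepsilon$ and*
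$$\limsup_{|k|\to\infty}|k|^r|u_k(T)|=\infty\qquad\text{for every }r>0.\tag{3}$$
*In particular, $\|u(t)\|_{H^r}$ and $\|u(t)\|_{C^r}$ tend to infinity as $t\to T$, for every $r>0$.*

Below, $C$ and $c$ denote positive constants depending only on $\alpha,\rho,W_1,W_3$. The constants $C_r$ may also depend on $r$.

## 3. One-triad estimates.

For a triad $k=p+q$, let $\Delta(p,q)=|p\times q|/L$ be the width of the triangle. It is symmetric in the three legs. If $\perp$ denotes the component orthogonal to any fixed line, then
$$\Delta(p,q)\le\min(|p|,|q|),\qquad \Delta(p,q)\le|p^\perp|+|q^\perp|.\tag{4}$$

**Lemma 1.** $|B_{p,q}(y,f)|\le C\Delta(p,q)|y||f|$.

*Proof.* Take a unit normal $n$ to the triad and choose $h_s(k)=(n\times\hat k+isn)/\sqrt2$. Expanding the determinant gives the geometric factor of [1]:
$$\big|\bar h_{s_k}(k)\cdot\big(h_{s_p}(p)\times h_{s_q}(q)\big)\big|=\frac{|p\times q|}{2\sqrt2\,|k||p||q|}\,\big|s_k|k|+s_p|p|+s_q|q|\big| .$$
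The last factor is at most $3\rho\ell$ if $L\le\rho\ell$. If $L>\rho\ell$ and $W\ne0$, the long legs have opposite signs, so it is at most $2\ell$. Finally, $|k||p||q|\ge\ell L^2/2$, and the fraction in (2) has modulus at most $2L$. ∎

By (4) and Young's inequality,
$$\|B(u,v)\|_{H^r}\le C_r\big(\|u\|_{H^3}\|v\|_{H^r}+\|u\|_{H^r}\|v\|_{H^3}\big),\qquad r\ge0.\tag{5}$$
Thus (1) is an ordinary differential equation in $H^r$ for $r\ge3$. Smooth data have unique local smooth solutions. Helical waves are steady, since collinear triads have zero width.

The same basis gives, for vectors $k,p$ at an angle $\vartheta$,
$$|\bar h_s(k)\cdot h_{s'}(p)|=(1+ss'\cos\vartheta)/2.\tag{6}$$

We next let two legs become long, with direction near a unit vector $\xi$. Put $W^{+}=W_1$ and $W^{-}=W_3$. For $m\cdot\xi\ne0$ define the matrix
$$S_\xi(m,y)f=-i\sum_{s,\sigma=\pm}W^{\,s\sigma\,\mathrm{sgn}(m\cdot\xi)}\,\big(m\cdot P_{-s}(\xi)f\big)\,P_s(\xi)P_\sigma(m)y .$$
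It is linear in $y$, and odd and homogeneous of degree one in $m$. Its norm is at most $C|m||y|$. Relabelling $s$ shows that $S_{-\xi}=S_\xi$ and $\overline{S_\xi(m,y)}=S_\xi(-m,\bar y)$.

**Lemma 2.** *Suppose that $\epsilon\le c$, $|\hat p-\xi|\le\epsilon$, $|m|\le\epsilon|p|$ and $|m\cdot\xi|>2\epsilon|m|$. Then*
$$\|2B_{m,p}(y,\cdot)-S_\xi(m,y)\|\le C\epsilon^{\min(\alpha,1)}|m||y| .$$

*Proof.* Put $k=m+p$. The triad is nonlocal, and $|k|^2-|p|^2=2p\cdot m+|m|^2$ has the sign of $m\cdot\xi$. By (F), only terms with $s_k=s$ and $s_p=-s$ survive. The longest leg has sign $s\,\mathrm{sgn}(m\cdot\xi)$, so the weight is the one written in $S_\xi$.

Replacing α by 1 in (2) changes each term by a factor $1+O(\epsilon^{\min(\alpha,1)})$. Take $y$ parallel to $h_\sigma(m)$ and $f$ parallel to $h_{-s}(p)$. Since $P_s(k)k=0$,
$$(-s|p|-\sigma|m|)P_s(k)(y\times f)=P_s(k)\big[y\times(ip\times f)+f\times(im\times y)\big]=-iP_s(k)\big[(y\cdot p)f+(m\cdot f)y\big].$$
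By (6), $|P_s(k)f|\le C|f||m|^2/|p|^2$. Hence the first term is $O(\epsilon|m||y||f|)$. In the second term we may replace the projections at $k$ and $p$ by those at $\xi$, with an error of the same size. ∎

Call a unit vector $\xi$ *admissible* if $|m\cdot\xi|\ge c_0|m|^{-3}$ for all $m\in\mathbb Z^3\setminus\{0\}$. The constant $c_0$ is fixed in the next lemma.

**Lemma 3.** *For every unit vector $\zeta$ there is an admissible $\xi$ with $\zeta\cdot\xi\ge c$ such that*
$$S_\xi(\zeta,h_\pm(\zeta))\neq0,\qquad \|S_\xi(\zeta,b)\|\ge c|b|\quad\text{for all real }b\perp\zeta .$$

*Proof.* Let $\vartheta\in(0,\pi/2)$ be the angle between $\zeta$ and $\xi$. By (6),
$$|\bar h_s(\xi)\cdot S_\xi(\zeta,h_\sigma(\zeta))h_{-s}(\xi)|=|W^{s\sigma}|\,\frac{\sin\vartheta}{\sqrt2}\,\frac{1+s\sigma\cos\vartheta}{2}.$$
This is nonzero for at least one $s$. A real $b\perp\zeta$ has two helical components of equal length. Thus the lower bound holds when $\vartheta$ lies in a fixed closed subinterval of $(0,\pi/2)$ on which
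$$|W_1|(1+\cos\vartheta)\ne|W_3|(1-\cos\vartheta).$$
These directions form a band of fixed positive area. The inadmissible directions have area at most $Cc_0\sum|m|^{-4}$, which is smaller when $c_0$ is small. ∎

For admissible $\xi$ and a real field $v$, put
$$M_\xi[v](x)=\sum_mS_\xi(m,v_m)e^{im\cdot x}.$$
This matrix is real and annihilates $\xi$. It maps $\bar h_+(\xi)$ to $z\,h_+(\xi)$ for some number $z$, and therefore maps $h_+(\xi)$ to $\bar z\,\bar h_+(\xi)$. Hence **$M_\xi[v](x)$ is real symmetric, with eigenvalues $\pm|z|$ on $\xi^\perp$.** This is the form in which the triad instability enters the proof.

## 4. One step of the cascade.

We work on the time interval $[-1,0]$. Let $0<\delta\le\delta_0$, where $\delta_0$ is sufficiently small in terms of $\alpha,\rho,W_1,W_3$. Given a smooth solution $v$ of (1) and an admissible $\xi$, write
$$M=M_\xi[v],\quad \mu(t)=\|M(t)\|_\infty,\quad \mu_0=\mu(0),\quad \Lambda=\int_{-1}^0\mu,\quad \Gamma(t)=\exp\Big(-\int_t^0\mu\Big).$$

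We call $(v,\xi)$ a **δ-stage** if there are a splitting $v=v^<+w$, an even subadditive function $d:\mathbb Z^3\to[0,\infty)$ with $d(0)=0$, and numbers $N\ge1$ and $A,R,J>0$, with the following properties.

**(a)** $\delta^{-20}\le J$; $\ \delta^{-20}\le\Lambda\le\mu_0$; $\ \max(N,J,\mu_0)\le\Lambda^2$; $\ AN\le J\Lambda$; $\ AR\le J^{-3}$.

**(b)** $|k|\le Nd(k)$ and $\Delta(p,q)\le R\,(d(p)+d(q))$.

**(c)** At all times, $\sum|k|e^{d(k)/4}|v^<_k|\le\delta^5\Lambda$ and $\sum e^{d(k)/4}|w_k|\le A$.

**(d)** $\|M(t)-M(0)\|_\infty\le\mu_0(\delta^{10}+4\mu_0|t|/\Lambda)$.

**(e)** At some $x_0$ with $|M(0,x_0)|=\mu_0$, the equation $\dot\beta=M(t,x_0)\beta$ has a real solution in $\xi^\perp$ with $|\beta(-1)|=1$ and $|\beta(0)|\ge e^{(1-\delta^4)\Lambda}$.

Here $w$ is the most recent wave, $N$ is its frequency, and $R$ measures its spread transverse to its direction.

Put
$$E=J^2,\qquad G=e^{\delta^3\Lambda},\qquad a=e^{-\delta^2\Lambda}.$$
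Let $K'$ be a lattice point nearest to $e^{\delta\Lambda}\xi$, and let $N'=|K'|$. Since $\Lambda\ge\delta^{-20}$, taking $\delta_0$ small ensures that
$$\Lambda\ll G\ll a^{-1}\ll N',\tag{7}$$
where each quantity exceeds any prescribed fixed power of the preceding one. We use (7) throughout.

Set $t_*=-\Lambda/(800\mu_0)$. By (d), $\|M(t)-M(0)\|_\infty\le\mu_0/100$ on $[t_*,0]$. Hence
$$\Gamma(t)\le e^{0.99\mu_0t}\quad(t\ge t_*),\qquad \Gamma(t)\le e^{-\Lambda/1000}\quad(t\le t_*).\tag{8}$$
Properties (a)–(c) also give, for each of $f=v,\ v^<,\ w$,
$$\sum|m||f_m|\big(e^{4d(m)/E}-1\big)\le\frac{C\Lambda}{J},\qquad \sum|m|^2e^{4d(m)/E}|f_m|\le C\Lambda^5.\tag{9}$$

**Proposition.** *Every δ-stage has a successor $v'=v+w'$ which is a δ/2-stage. It satisfies $\Lambda'\ge e^{\delta\Lambda/2}$, $\ \Lambda'/\mu_0'\le2/\mu_0$, and*
$$\sum_k|w'_k(t)|\le aG^2,\qquad \|w'(t)\|_{H^r}\le C_re^{r\delta\Lambda}\,\Gamma(t).\tag{10}$$
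*Moreover, $|v'_k(0)|\ge aG^{-4}$ for some $k$ with $|k|\ge e^{\delta\Lambda}/2$.*

The proof occupies the rest of this section. Primes refer to the new stage.

### 4.1 The envelope

The new wave will be close to $2b(t,x)\cos(K'\cdot x)$, where $b$ solves $\partial_tb=Mb$ pointwise. We concentrate $b$ where the final growth rate is nearly maximal. Let $D=\lceil\delta^{-10}\Lambda\rceil$ and $\varphi(x)=(|M(0,x)|/\mu_0)^{2D}$. Take
$$b(-1,x)=c_*\big(M(0,x)/\mu_0\big)^{2D}\beta(-1)=c_*\varphi(x)\beta(-1),$$
with $c_*>0$ chosen so that $\|b(0)\|_\infty=a$.

The field $b$ is real and orthogonal to $\xi$. Since $\varphi(x_0)=1$, property (e) gives $c_*\le ae^{-(1-\delta^4)\Lambda}$. Therefore
$$|b(t,x)|\le a\,e^{\delta^4\Lambda}\,\Gamma(t)\varphi(x).\tag{11}$$

Define $|||b|||^2=\sum e^{4d(\eta)/E}|b_\eta|^2$. Multiplication by $M(t)$ has norm $\mu(t)$ on $L^2$. Commuting it with the weight and using (9), its norm for $|||\cdot|||$ is at most $\mu(t)+C\Lambda/J$. The $2D$ factors in $b(-1)$ thus cost at most $e^{CD/J}\le e^{C\delta^{10}\Lambda}$. Gronwall's inequality gives the first of the bounds
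$$|||b(t)|||\le aG^{1/2}\Gamma(t),\qquad \sum_\eta(1+|\eta|)|b_\eta(t)|\le aG.\tag{12}$$
The second follows by Cauchy–Schwarz, because $d(\eta)/E\ge|\eta|/(NE)$ and $NE\le\Lambda^6$.

**Lemma 4.** *For $-1\le t\le0$,*
$$\|b(t)-e^{\mu_0t}b(0)\|_\infty\le a\big(C\delta^{10}\mu_0|t|e^{\mu_0t/2}+G^{-3}\big).$$

*Proof.* If $t\le t_*$, this follows from (8) and (11). If $\kappa=|M(0,x)|/\mu_0<1-\delta^{10}$, then $\varphi(x)\le e^{-2\Lambda}$, and it follows from (11).

In the remaining case fix $x$ and use the time $\tau=\mu_0t\in[\tau_*,0]$, where $\tau_*=-\Lambda/800$. Let $y_\pm$ be the coordinates of $b/a$ in an orthonormal eigenbasis of $M(0,x)$ on $\xi^\perp$. By (d),
$$\frac{dy_\pm}{d\tau}=\pm\kappa y_\pm+g_\pm,\qquad |g|\le\min\Big(\frac1{100},\ \delta^{10}(1+|\tau|)\Big)|y| .$$
We know that $|y(0)|\le1$. By (8) and (11), $|y(\tau_*)|\le e^{0.9\tau_*}$. Integrate the two components from opposite ends:
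$$y_+(\tau)=e^{\kappa\tau}y_+(0)-\int_\tau^0e^{\kappa(\tau-\tau')}g_+\,d\tau',$$
$$y_-(\tau)=e^{-\kappa(\tau-\tau_*)}y_-(\tau_*)+\int_{\tau_*}^\tau e^{-\kappa(\tau-\tau')}g_-\,d\tau'.$$
For $Y=\max e^{-0.8\tau}|y|$, these formulas give $Y\le2+Y/19+Y/100$. Thus $Y\le3$.

Use now the second bound on $g$, together with $e^{0.1\tau_*}\le\delta^{10}$. We obtain $|y_-|\le C\delta^{10}(1+|\tau|)e^{0.8\tau}$. Consequently
$$\Big|\frac{dy}{d\tau}-y\Big|\le(1-\kappa)|y_+|+2|y_-|+|g|\le C\delta^{10}e^{\tau/2}.$$
Integrating from $0$ gives $|y(\tau)-e^\tau y(0)|\le C\delta^{10}|\tau|e^{\tau/2}$. ∎

### 4.2 The weighted estimates

Define
$$d'(k)=\min_{j\in\mathbb Z}\Big(|j|+\frac{d(k-jK')}{E}\Big),\qquad \langle k\rangle=1+d'(k),\qquad R'=NE .$$
The function $d'$ is even and subadditive, and $d'\le d/E$. For a minimizing $j$ we have $|k-jK'|\le R'(d'(k)-|j|)$. Together with (4), this proves (b) for $d',N',R'$. It also gives
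$$\sum_k\langle k\rangle^{-5}\le\sum_{j,\eta}\big(1+|j|+|\eta|/R'\big)^{-5}\le CR'^3.\tag{13}$$

We use the time-dependent norms
$$\omega_k=e^{(1-t)d'(k)/2}\langle k\rangle^3,\qquad \|f\|^2=\sum\omega_k^2|f_k|^2,\qquad \|f\|_+^2=\sum\langle k\rangle\,\omega_k^2|f_k|^2,$$
and write $(\cdot,\cdot)$ for the real inner product associated with $\|\cdot\|$. By subadditivity,
$$e^{-4d(m)/E}\le\omega_{m+p}/\omega_p\le e^{4d(m)/E}.\tag{14}$$

Split the wave vectors with $d'(k)\le G$ into two sets. The set $Z_0$ consists of those with $|k|\le G^2$, and $Z_1$ of the others. On $Z_0$ the minimizer is $j=0$, so $d=Ed'$. On $Z_1$ it is nonzero, so $|k|\ge N'/2$ and $\hat k$ lies within $CG^2/N'$ of $\pm\xi$.

We claim that
$$\|2B_{m,p}(y,\cdot)-S_\xi(m,y)\|\le a|m|^2|y|\qquad(p\in Z_1,\ m\ne0).\tag{15}$$
For $|m|\le N'^{1/10}$, apply Lemma 2 with $\epsilon=N'^{-1/2}$. Its last hypothesis holds because $\xi$ is admissible. For larger $m$, each of the two matrices has norm at most $C|m||y|\le CN'^{-1/10}|m|^2|y|$. In both cases (7) gives (15).

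**Lemma 5.** *We have*
$$(2B(v,f),f)\le(\mu(t)+\delta^4\Lambda)\|f\|^2+\tfrac18\|f\|_+^2,\tag{16}$$
$$|(B(f,f),g)|\le G\,\|f\|\,\|f\|_+\|g\|_+.\tag{17}$$

*Proof.* For (16), put $\tilde f_k=\omega_kf_k$. The left side is
$$\mathrm{Re}\sum_{k=m+p}\frac{\omega_k}{\omega_p}\,2B_{m,p}(v_m,\tilde f_p)\cdot\overline{\tilde f_k}.$$
By Lemma 1, (9) and (14), replacing the ratio of weights by 1 costs at most $C(\Lambda/J)\|f\|^2$. By (c), the terms containing $v^<$ contribute at most $C\delta^5\Lambda\|f\|^2$. The terms containing $w$ fall into four groups.

1. *Either $d'(p)>G$ or $d'(k)>G$.* These contribute at most $CANG^{-1/2}\|f\|\|f\|_+\le\frac1{16}\|f\|_+^2$.

2. *Both $p$ and $k$ are in $Z_0$.* Property (b) and the symmetry of the width give
$$\Delta(m,p)\le R\big(d(m)+E\sqrt{d'(p)d'(k)}\,\big).$$
The contribution is at most $CARE\|f\|_+^2\le CJ^{-1}\|f\|_+^2\le\frac1{16}\|f\|_+^2$.

3. *One is in $Z_0$ and the other in $Z_1$.* Then $|m|\ge N'/4$. By (9), the contribution is at most $C\Lambda^5N'^{-1}\|f\|^2$.

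4. *Both are in $Z_1$.* By (9) and (15), we may replace $2B_{m,p}$ by $S_\xi$ at a cost $Ca\Lambda^5\|f\|^2$. What remains is the $L^2$ quadratic form of multiplication by $M_\xi[w]$, evaluated on $1_{Z_1}\tilde f$. It is at most $(\mu(t)+C\delta^5\Lambda)\|f\|^2$.

Adding these bounds proves (16).

For (17), by symmetry we may restrict to triads $k=p+q$ with $\langle q\rangle\le\langle p\rangle$. For these,
$$\frac{\omega_k}{\omega_p\omega_q}\le8\langle q\rangle^{-3},\qquad \Delta(p,q)\le2R'\langle p\rangle\le2R'\big(\langle p\rangle\langle k\rangle\langle q\rangle\big)^{1/2}.$$
Young's inequality and (13) give (17) with the constant $CR'^{5/2}\le G$. ∎

### 4.3 The exact solution

Let $V_0=2b\cos(K'\cdot x)$, and let $V$ be its projection on mean-zero divergence-free fields. Put $\Theta(t)=aG\,\Gamma(t)$.

For $p=\pm K'+\eta$ we have $d'(p)\le1+d(\eta)/E$. Hence $\omega_p\langle p\rangle^{1/2}\le Ce^{3d(\eta)/(2E)}$, and (12) gives
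$$\|V\|_+\le\|V_0\|_+\le C|||b|||\le\Theta .$$
If such a $p$ lies outside $Z_1$, then $d(\eta)/E>G-1$. The part of $V_0$ outside $Z_1$ therefore has norm at most $Ce^{-G/4}|||b|||\le a|||b|||$.

The residual $\mathcal E=\partial_tV-2B(v,V)$ is the projection of the field with coefficients
$$\sum_{m+p=k}\big[S_\xi(m,v_m)-2B_{m,p}(v_m,\cdot)\big](V_0)_p .$$
Use (15) for $p\in Z_1$, and the bound $C|m||v_m|$ on the bracket for other $p$. With (9) and (14), this gives
$$\|\mathcal E\|\le Ca\Lambda^5|||b|||\le a\Theta .$$

We seek $w'=V+F$. Then $v+w'$ solves (1) if
$$\partial_tF=2B(v,F)+B(V+F,V+F)-\mathcal E,\qquad F(-1)=0.\tag{18}$$
First project (18) on a finite ball of Fourier modes. As long as $\|F\|\le\Theta$, estimate (17) gives
$$|(B(V+F,V+F),F)|\le2G\Theta(\Theta+\|F\|_+)\|F\|_+\le\tfrac14\|F\|_+^2+8G^2\Theta^4 .$$
The time derivative of the weight contributes $-\frac12\|F\|_+^2+\frac12\|F\|^2$ to the energy identity. This absorbs all the terms in $\|F\|_+^2$. By (16) and $\Theta\le aG$,
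$$\frac12\frac d{dt}\|F\|^2\le(\mu+\delta^4\Lambda+1)\|F\|^2+9a^2G^4\Theta^2 .$$
Since $\dot\Theta=\mu\Theta$, Gronwall's inequality yields
$$\|F(t)\|\le aG^3\Theta(t)\le a^2G^4 .\tag{19}$$
As $aG^3<1/2$, the assumption $\|F\|\le\Theta$ persists on all of $[-1,0]$.

The bound is independent of the truncation. It controls every Sobolev norm, because $|k|\le N'd'(k)$. By (5) it also controls the time derivatives. Compactness therefore gives a smooth solution of (18) satisfying (19).

Now $\|w'\|\le2\Theta$, which gives the second bound in (10). Cauchy–Schwarz and (13) give
$$\sum e^{d'(k)/4}|w'_k|\le aG^2,\qquad \sum|k||F_k|\le N'a^2G^5,\tag{20}$$
and hence the first bound in (10).

By (12) and $\|b(0)\|_\infty=a$, we have $\sum_{|\eta|\le2G}|b_\eta(0)|\ge a/2$. Thus $|b_\eta(0)|\ge caG^{-3}$ for some $|\eta|\le2G$. At $k=K'+\eta$, the projection keeps at least half the length of $b_\eta$, since $b_\eta\perp\xi$ and $\hat k$ is close to $\xi$. The other contributions to $v'_k(0)$ satisfy
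$$|b_{\eta+2K'}|+|v_k|+|F_k|\le G/N'+a^2G^4 .$$
By (7), $|v'_k(0)|\ge aG^{-4}$.

### 4.4 The new stage

Let $\delta'=\delta/2$, and choose $\xi'$ by Lemma 3 with $\zeta=\xi$. The matrix $S_{\xi'}(m,y)$ is odd and homogeneous in $m$, and smooth off the plane $m\cdot\xi'=0$. Since $\xi\cdot\xi'\ge c$,
$$\|S_{\xi'}(\pm K'+\eta,y)\mp N'S_{\xi'}(\xi,y)\|\le C(1+|\eta|)|y| .$$
For $|\eta|\le cN'$ this is the mean value theorem. For larger $\eta$ it follows from the size of the two terms. Summing with (9), (12) and (20), we obtain
$$M'(t,x)=2iN'\sin(K'\cdot x)\,S_{\xi'}(\xi,b(t,x))+O(N'a^2G^6).\tag{21}$$

Within distance $\pi/N'$ of a maximum point of $|b(0)|$ there is a point where the sine has modulus one. At that point $|b(0)|\ge a/2$, since $|\nabla b|\le aG$. Lemma 3 and (21) show that
$$cN'a\le\mu_0'\le CN'a .$$
Lemma 4 and (21) then give
$$\|M'(t)-e^{\mu_0t}M'(0)\|_\infty\le\mu_0'\big(\delta'^9\mu_0|t|e^{\mu_0t/2}+G^{-2}\big).\tag{22}$$
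Integrating in time,
$$\Lambda'=\frac{\mu_0'}{\mu_0}\big(1+O(\delta^9)\big).\tag{23}$$
In particular $\Lambda'/\mu_0'\le2/\mu_0$ and $\Lambda'\ge N'a/G\ge e^{3\delta\Lambda/4}$.

We take $v$ as the old part of $v'$, and set $A'=aG^2$ and $J'=G^4$. Property (b) was checked in section 4.2. Property (a) follows from (7) and the bounds just obtained. Its last two inequalities are
$$A'N'=aG^2N'\le G^4\Lambda',\qquad A'R'\le aG^3\le G^{-12}.$$
Property (c) follows from (20) and $\sum|k|e^{d'(k)/4}|v_k|\le C\Lambda^5\le\delta'^5\Lambda'$. By (22),
$$\|M'(t)-M'(0)\|_\infty\le\mu_0'(2\mu_0|t|+G^{-2}),$$
which gives (d), since $\mu_0\le2\mu_0'/\Lambda'$.

It remains to prove (e). Choose a maximum point $x_0'$ of $|M'(0,\cdot)|$, and put $t_1=-5\mu_0^{-1}\log(1/\delta')\in[-1,0]$. On $[t_1,0]$, the right side of (22) is at most $\delta'^5\mu_0'e^{\mu_0t}$.

Let $\beta$ solve $\dot\beta=M'(t,x_0')\beta$, with $\beta(t_1)$ a unit eigenvector of $M'(0,x_0')$ for the eigenvalue $\mu_0'$. The function $Q=\beta\cdot M'(0,x_0')\beta/\mu_0'$ satisfies $Q(t_1)=1$ and $Q\le|\beta|^2$. Since $M'(0,x_0')^2=\mu_0'^2$ on $\xi'^\perp$,
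$$\dot Q\ge2(1-\delta'^5)\mu_0'e^{\mu_0t}|\beta|^2\ge2(1-\delta'^5)\mu_0'e^{\mu_0t}Q .$$
Thus $\log|\beta(0)|\ge(1-\delta'^5)^2\mu_0'/\mu_0$. On the earlier interval, (22) gives
$$\log|\beta(-1)|\le\int_{-1}^{t_1}\mu'\le\big(\delta'^5+O(\delta^9)\big)\mu_0'/\mu_0 .$$
By (23), $|\beta(0)|/|\beta(-1)|\ge e^{(1-\delta'^4)\Lambda'}$. Normalizing $\beta$ proves (e) and the Proposition. ∎

## 5. The limit of infinitely many steps.

### 5.1 Proof of the theorem

Decrease $\delta_0$ so that $r_0\delta_0\le1/2$. Choose $\xi$ by Lemma 3 with $\zeta=\hat K$, so that $c_U=\|M_\xi[U]\|_\infty>0$. For large $A_0$, take the steady solution $v_0=w=A_0U$, with $v^<=0$, and put
$$N=|K|,\quad A=2A_0,\quad J=\max\Big(\delta_0^{-20},\frac{2N}{c_U}\Big),\quad R=\frac1{AJ^3},\quad d(k)=\min_{j}\Big(|j|+\frac{|k-jK|}R\Big).$$
Here $\Lambda=\mu_0=c_UA_0$. Properties (a)–(c) hold when $A_0$ is large. Properties (d) and (e) hold because $M$ is symmetric and independent of time. Thus $v_0$ is a $\delta_0$-stage.

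The Proposition gives exact solutions $v_n$, which are stages with $\delta_n=2^{-n}\delta_0$ and $\Lambda_{n+1}\ge e^{\delta_n\Lambda_n/2}\ge2\Lambda_n$. The corresponding times $t_{*,n}$ tend to $0$, because $\Lambda'/\mu_0'\le2/\mu_0$.

Fix $t_0<0$. For large $n$, (8) and (10) give
$$\sup_{t\le t_0}\|v_{n+1}(t)-v_n(t)\|_{H^r}\le C_re^{(r\delta_n-1/1000)\Lambda_n}.$$
This is summable for each $r$. So $v_n$ converges to a smooth solution $v_\infty$ on $[-1,0)$. Since $\Gamma(-1)=e^{-\Lambda}$,
$$\|v_\infty(-1)-A_0U\|_{H^{r_0}}\le C_{r_0}\sum_ne^{-\Lambda_n/2},$$
which is less than $\varepsilon$ for large $A_0$.

We also have $a_nG_n^2\le\exp(-\Lambda_n^{1/2})$. By (10), the Fourier coefficients converge in $\ell^1$, uniformly on $[-1,0]$. Hence $v_\infty$ is continuous up to $t=0$.

Let $k_n$ be the wave vector supplied by the Proposition in the step from $v_n$ to $v_{n+1}$. All later steps together change its coefficient by at most $\sum_{j>n}\exp(-\Lambda_j^{1/2})\le e^{-\Lambda_n}$. Therefore
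$$|(v_\infty)_{k_n}(0)|\ge\tfrac12a_nG_n^{-4}\ge|k_n|^{-2\delta_n},\qquad |k_n|\to\infty,\quad\delta_n\to0 .$$

The rescaled field $u(t)=A_0^{-1}v_\infty(t/A_0-1)$ solves (1) and has the stated properties, with $T=A_0$. Finally, $|k|^r|u_k(t)|$ is bounded by a constant times either $\|u(t)\|_{H^r}$ or $\|u(t)\|_{C^r}$. Each $u_k$ is continuous at $T$, so (3) forces both norms to diverge. ∎

### 5.2 The dependence on α, on the class and on viscosity

The exponent α affects only the constants and the error in Lemma 2. The limiting matrix $S_\xi$, which determines the amplification, does not depend on it.

Some restriction on the class is necessary. If only class 4 is kept, $u^+$ and $u^-$ evolve separately and each conserves its own helicity. Then $\sum|k|^\alpha|u_k|^2$ is constant, and (3) cannot occur.

This distinction survives at small viscosity. Add $\nu\nabla^2u$ to (1), and let $u^\nu$ start from the data of the Theorem. The heat semigroup is a contraction on $H^3$ and tends strongly to the identity as $\nu\to0$. Duhamel's formula, (5) and Gronwall's inequality show that, for each $T'<T$, the solution $u^\nu$ exists on $[0,T']$ for small $\nu$ and converges there to $u$ in $H^3$. Hence, under (F),
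$$\lim_{\nu\to0}\ \sup_{t<T}\|u^\nu(t)\|_{H^r}=\infty\qquad\text{for every }r>0,$$
where the supremum runs over times at which $u^\nu$ exists. For class 4, the $H^{\alpha/2}$ norm is bounded uniformly in $\nu$ and $t$.

## 6. Conclusions.

We have shown that each of Waleffe's two forward classes, acting alone in three dimensions, can carry a smooth flow to infinite wave number in finite time. All regularity above the energy level is lost, and this happens for every α. The result gives a rigorous counterpart of the forward transfer seen in shell models 1 and 3, and answers part of the closing question of [2].

The solutions are specially constructed and use very nonlocal triads. They conserve energy up to and including time $T$. The theorem therefore does not establish anomalous dissipation, intermittency exponents, or the instability assumption as a statement about stationary averages. Blow-up at fixed positive viscosity and the behaviour of class 2 are not settled here.
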